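\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\partial}
\newcommand{\ii}{{\rm i}}
\newcommand{\mbC}{\mathbb C}
\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcK}{\mathcal K}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcE}{\mathcal E}
\newcommand{\og}{\overline g}
\newcommand{\oh}{\overline h}
\newcommand{\oG}{\overline G}
\newcommand{\oH}{\overline H}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\str}{\mathrm{str}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Lax Description of the Orbifold and Quantum ILW Hierarchies}
\author{Claude}
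\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend in two directions the Lax description of the intermediate long wave (ILW) hierarchy found by Buryak and Rossi. For a Lax operator of any order $N$, we identify the hierarchy and its Hamiltonian structure with the double ramification hierarchy of the orbifold $[\mbC/\mbZ_N]$, and we give a closed formula for all Hamiltonian densities. For $N=1$, we prove that the same Lax operator, with its coefficient replaced by a free boson, produces all Hamiltonians of the quantum ILW hierarchy.
\end{abstract}

\section{Introduction}

The intermediate long wave (ILW) equation governs internal waves in a stratified fluid. With $\Lambda:=e^{\eps\d_x}$ and a parameter $\tau\in\mbC^*$, it reads
\[
u_t=uu_x+\tau Mu_x,\qquad M:=\frac{\eps\d_x}{2}\,\frac{\Lambda+1}{\Lambda-1}-1 .
\]
Its commuting flows form the double ramification (DR) hierarchy of the total Chern class of the Hodge bundle \cite{Bur15a}. The DR construction also provides a quantization of these flows \cite{BR16}.

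Buryak and Rossi \cite[Theorem 1]{BR18} proved that the classical flows are combinations of Lax equations for $\mcL=\Lambda+u-\tau\eps\d_x$ (their $\ii\eps$ is our $\eps$). They obtained the Hamiltonians, by a triangular transformation, from the powers of the operator $L$ defined by $L-\tau\log L=\mcL$. They also observed that the Lax equations make sense for operators of any order $N$ in $\Lambda$, and left their relation to orbifold Gromov--Witten theory for future work. Takasaki \cite{Tak} studied these equations as reductions of the lattice KP hierarchy, which gives their commutativity, and constructed solutions. Liu, Wang and Zhang \cite{LWZ} extended the case $N=1$ to a reduction of the 2D Toda hierarchy governing linear Hodge integrals. On the quantum side, Nazarov and Sklyanin \cite{NS} found a Lax operator in the Benjamin--Ono limit. We know of no Lax description at finite depth. The recent paper \cite{BH} computes the quantum Hamiltonians $\oG_d$ for $d\le3$, and their two leading terms for all $d$.

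In this paper we prove two extensions of the theorem of Buryak and Rossi. Theorem~\ref{thm:orb} establishes all of its statements for every $N$, with the DR hierarchy of $[\mbC/\mbZ_N]$ in place of the ILW hierarchy. It includes an explicit Miura transformation and a closed formula for all densities, which seems to be new even for $N=1$. Theorem~\ref{thm:quant} shows that for $N=1$ the quantized traces of $\Lambda e^{k\mcL/\tau}$, $k\ge1$, generate the whole quantum ILW hierarchy. This gives a formula for all integrals $\int_{\DR_g(0,a_1,\dots,a_n)}\psi_1^d\lambda_j\lambda_l$. We do not quantize the case $N>1$, and we do not address the conjecture of \cite{BH} on the deep water limit.

Both proofs work with the exponentials $e^{k\mcL/\tau}$, which for $N=1$ appear in another gauge in \cite{LWZ}. The closest precedents for Theorem~\ref{thm:orb} concern the projective line. Getzler \cite{Get} found a Hamiltonian structure of the equivariant Toda lattice, and Milanov--Tseng \cite{MT} and Johnson \cite{Joh} showed that the potentials of orbifold lines are 2D Toda tau-functions. Our triangular change of times is the one in \cite{MT}. The idea of writing quantum integrals of motion as multiple integrals of vertex operators comes from \cite{BLZ,FKSW}.

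\section{Orbifold and quantum ILW hierarchies}

We use differential polynomials, local functionals (taken modulo constants) and Miura transformations as in \cite{BDGR}. The degree is given by $\deg u^a_k=k$ and $\deg\eps=-1$, where $u^a_k=\d_x^ku^a$. We put $S(y):=(e^{y/2}-e^{-y/2})/y$.

\subsection{Orbifold ILW hierarchy}

Fix $N\ge1$. For $0\le a_i\le N-1$, let $\lambda^U_j$ be the Chern classes of the Hodge bundle on $\oM_{g,(a_1,\dots,a_n)}(B\mbZ_N)$ attached to the standard character \cite{JPT}, and let $\rho$ be the map to $\oM_{g,n}$. The equivariant cohomological field theory of $[\mbC/\mbZ_N]$ is
\[
c_{g,n}(e_{a_1}\otimes\dots\otimes e_{a_n})=\sum_{j\ge0}(-1)^j(\tau/N)^{g-1+\sum a_i/N-j}\rho_*\lambda^U_j .
\]
It is semisimple, with unit $e_0$. The nonzero entries of the inverse metric are $\eta^{00}=\tau$ and $\eta^{a,N-a}=N$. The component of trivial covers occurs only if all $a_i=0$, and contributes $\tau^{-1}\sum_j(-1)^j(\tau/N)^{g-j}\lambda_j$. On all other components the Riemann--Roch formula gives
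\begin{equation}\label{eq:rank}
\lambda^U_j=0\qquad\text{for}\quad j>g-1+\textstyle\sum a_i/N .
\end{equation}

By the \emph{orbifold ILW hierarchy} we mean the DR hierarchy of this theory \cite{Bur15a}. Its commuting flows are $\d u^b/\d t^a_d=\eta^{bc}\d_x\,\delta\og_{a,d}/\delta u^c$, where, writing $u^b=\sum_kp^b_ke^{\ii kx}$,
\[
\og_{a,d}=\sum_{g,n}\frac{(-\eps^2)^g}{n!}\sum_{k_1+\dots+k_n=0}\int_{\DR_g(0,k_1,\dots,k_n)}\lambda_g\psi_1^d\,c_{g,n+1}(e_a\otimes e_{b_1}\otimes\dots\otimes e_{b_n})\prod_{i=1}^np^{b_i}_{k_i}.
\]
Put $\og_{a,-1}:=\int\eta_{ab}u^b\,dx$. Then $h_{a,d}:=\delta\og_{a,d+1}/\delta u^0$ is a density of $\og_{a,d}$ for $d\ge-1$. We also allow the index $a=N$, with the convention
\[
e_N:=\frac\tau Ne_0,\qquad \og_{N,d}:=\frac\tau N\og_{0,d},\qquad h_{N,d}:=\frac\tau Nh_{0,d},\qquad\frac{\d}{\d t^N_d}:=\frac\tau N\frac{\d}{\d t^0_d}.
\]
For $N=1$ the functionals $\og_{1,d}$ are the ILW Hamiltonians.

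Let $F=\sum\eps^{2g}F_g$ be the descendant potential, with $t^0_0$ shifted by $x$. Let $u^\str$ be the solution with $u^b|_{t=0}=\delta^{b,0}x$. We use the strong DR/DZ equivalence, formulated in \cite{BDGR} and proved for semisimple theories in \cite{BLS}, in the following form. There is a unique differential polynomial $\mathcal P$ of degree $-2$ in the series $\d_x\d_{t^b_0}F$ such that the coefficient of $\eps^{2g}t^{a_1}_{d_1}\cdots t^{a_n}_{d_n}$ in $(F+\mathcal P)|_{x=0}$ vanishes whenever $\sum d_i\le2g-2$. Moreover, $h_{a,d-1}(u^\str)=\d_x\d_{t^a_d}(F+\mathcal P)$.

\begin{lemma}\label{lem:DR}\leavevmode
\begin{enumerate}\itemsep=0pt
\item We have $h_{a,d-1}(u^\str)=S(\eps\d_x)\d_x\d_{t^a_d}F$.
\item We have $Nh_{N,-1}=u^0$. For $0<a<N$, the density $Nh_{a,-1}=u^{N-a}+O(\eps^2)$ does not depend on the variables $u^0_k$.
\item The commutator $\big[\d/\d u^0_1,\d/\d t^0_1\big]$ equals $\sum_{b,k}(k+1)u^b_k\,\d/\d u^b_k$.
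\end{enumerate}
\end{lemma}

\begin{proof}
1. The series $(S(\eps\d_x)-1)F$ is a differential polynomial of degree $-2$ in $\d_x^2F$. So it suffices to check the vanishing property for $S(\eps\d_x)F$. The coefficient in question is a combination of correlators of genus $g'\le g$ with $2g-2g'$ additional insertions of $e_0$. If $\sum d_i\le2g-2$, only the classes $\lambda^U_j$ with $j\ge g'-1+n$ contribute.

For $n=0$ these correlators vanish, by the string equation if $g'<g$, and because $3g-3>g$ if $g'=g\ge2$. For $n\ge1$, by \eqref{eq:rank} only trivial covers contribute, and only when $n=1$, $a_1=0$, $d_1=2g-2$. The correlator of genus $g'$ is then $\tau^{-1}(-1)^{g'}\int_{\oM_{g',1}}\lambda_{g'}\psi_1^{2g'-2}$, with the integral read as $1$ for $g'=0$. By \cite{FP} this is the coefficient of $y^{2g'}$ in $\tau^{-1}/S(y)$. The combination is therefore the coefficient of $y^{2g}$ in $\tau^{-1}S(y)/S(y)$, which is zero.

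2. The first claim follows from $\og_{0,0}=\frac12\int\eta_{bc}u^bu^c\,dx$. By dimension, the genus $g$ coefficient of $\prod_{i=1}^np^{b_i}_{k_i}$ in $h_{a,-1}$ involves only $\lambda^U_{g-1+n}$. So \eqref{eq:rank} forces $\sum(N-b_i)\le a<N$, and no $b_i$ is zero.

3. Write $\d u^b/\d t^0_1=\d_xR^b$ with $R^b=\eta^{bc}\delta\og_{0,1}/\delta u^c$. By the dilaton equation, the coefficients of $R^b$ are multiples of integrals of $\lambda_gc_{g,n+1}$ over $\DR_g(-\sum k_i,k_1,\dots,k_n)$. For $g\ge1$, the push-forward of $\lambda_g\DR_g$ under forgetting the point of multiplicity $k_n$ is divisible by $k_n^2$ \cite[Section~5]{BDGR}. Hence the terms of positive genus in $R^b$ contain neither $u^0$ nor $u^0_1$. This gives $\d R^b/\d u^0_1=0$ and, by the string equation, $\d R^b/\d u^0=u^b$. Since $[\d/\d u^0_1,\d_x]=\d/\d u^0$ commutes with $\d_x$, we get $\frac{\d}{\d u^0_1}\d_x^{k+1}R^b=(k+1)u^b_k$.
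\end{proof}

\subsection{Quantum ILW hierarchy}

We recall the results of \cite{BR16}. The parameters called $\mu$, $\eps^2$ and $\ii\hbar$ there are our $-1/\tau$, $\tau\eps^2$ and $-\beta\tau^2\eps^2$, so $\beta$ is the quantization parameter. The quantum densities are $G_{-1}=u=\sum_ap_ae^{\ii ax}$ and
\[
G_d=\sum_{g,n,j,l}\frac{\eps^{2g}(\beta\tau)^j(-\tau)^l}{n!}\sum_{a_1,\dots,a_n\in\mbZ}\int_{\DR_g(-\sum a_i,a_1,\dots,a_n)}\psi_1^d\lambda_{g-j}\lambda_{g-l}\prod_{i=1}^np_{a_i}e^{\ii a_ix},\qquad d\ge0 .
\]
They are differential polynomials, in general not homogeneous. They are viewed as normally ordered operators, with $[p_a,p_b]=\ii\hbar a\delta_{a+b,0}$. By Wick's theorem, the bracket $\{f,\og\}:=\hbar^{-1}[f,\og]$ is
\begin{equation}\label{eq:bracket}
\{f,\og\}=\frac1{\beta\tau^2\eps^2}\Res_{x'=x}\exp\bigg(\sum_{m,n}\d_x^m\d_{x'}^nC(x-x')\frac{\d}{\d u_m(x)}\frac{\d}{\d u_n(x')}\bigg)f(x)g(x'),
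\end{equation}
where $C(w)=\ii\hbar\sum_{a>0}ae^{\ii aw}=\beta\tau^2\eps^2/(4\sin^2\frac w2)$. The Hamiltonians $\oG_d=\int G_d\,dx$ pairwise commute, and
\begin{gather}
\oG_1=\int\Big(\frac{u^3}6+\frac{\tau(1-\beta)}2uMu+\frac{\beta\tau^2\eps^2}{24}u\Big)dx,\label{eq:G1}\\
\d_x(\mathcal D-1)G_{d+1}=\{G_d,\oG_1\},\qquad\mathcal D:=\eps\frac\d{\d\eps}+\sum_ku_k\frac\d{\d u_k}.\label{eq:qrec}
\end{gather}

\section{Lax description of the orbifold ILW hierarchy}

In Section~\ref{sec:shift} we compute the exponential of the Lax operator. Theorem~\ref{thm:orb} is stated and proved in Section~\ref{sec:lax}.

\subsection{Shift operators}\label{sec:shift}

For a formal series $A=\sum a_n\Lambda^n$, put $A_+:=\sum_{n\ge0}a_n\Lambda^n$, $A_-:=A-A_+$, $\res A:=a_0$ and $\Tr A:=\int\res A\,dx$. The trace vanishes on commutators.

For $L=\Lambda+\sum_{n\ge0}a_n\Lambda^{-n}$, write $L^\sigma=\sum_{i\ge0}\ell_i(\sigma)\Lambda^{\sigma-i}$. By induction on $i$, the identity $L^{\sigma+1}=L^\sigma L$ shows that $\ell_i(\sigma)$ depends only on $a_0,\dots,a_{i-1}$ and is polynomial in $\sigma$ at each order in $\eps$. This defines $L^\sigma$ for all $\sigma$, with $L^\sigma L^{\sigma'}=L^{\sigma+\sigma'}$. The logarithm of \cite{CDZ} is $\log L=\frac{d}{d\sigma}L^\sigma|_{\sigma=0}=\eps\d_x+\sum_{i\ge1}\ell_i'(0)\Lambda^{-i}$.

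Our Lax operator is
\[
\mcL:=V-\tau\eps\d_x,\qquad V:=\Lambda^N+\sum_{b=0}^{N-1}v^b\Lambda^b .
\]
There is a unique $L$ with $L^N-\tau\log L=\mcL$. Indeed, the coefficient of $\Lambda^{N-1-n}$ in this equation expresses $(1+\Lambda+\dots+\Lambda^{N-1})a_n$ through the $v^b$ and $a_0,\dots,a_{n-1}$. We write $L^m_+$ for $(L^m)_+$ and put
\[
\mcK_a(z):=\delta_{a,N}+\sum_{n\ge0}\frac{(Nz)^{n+1}}{\prod_{l=0}^n(Nl+a+\tau z)}L^{Nn+a}_+,\qquad1\le a\le N.
\]

The series $E(z)=e^{z\mcL}\Lambda^{\tau z}$ is defined by $E'=E\,\Lambda^{-\tau z}V\Lambda^{\tau z}$ and $E(0)=1$. Thus
\begin{equation}\label{eq:dyson}
E(z)=\sum_{n\ge0}z^n\int_{0<s_1<\dots<s_n<1}V(x-\eps\tau zs_1)\cdots V(x-\eps\tau zs_n)\,ds .
\end{equation}
The coefficient of each monomial in $\Lambda$, $\eps$, $v^b_k$ is a polynomial in $z$. So for an integer $k\ge1$ we can define $e^{k\mcL/\tau}:=E(k/\tau)\Lambda^{-k}$.

\begin{lemma}\label{lem:exp}
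Let $r:=(\tau z+a)/N-1$. For $j\ge0$, the coefficient of $\Lambda^j$ in $\mcK_a(z)$ equals
\begin{equation}\label{eq:closed}
\sum z^{n-l}\frac{\Gamma(r+1)}{\Gamma(r+1-l)}\int_{0<s_1<\dots<s_n<1}Q^{r-l}\prod_{i=1}^ne^{(b_1+\dots+b_{i-1}-\tau zs_i)y_i}\,ds\ \big(v^{b_1}\cdots v^{b_n}\big).
\end{equation}
The sum is over $n\ge0$, $l\in\mbZ$ and $0\le b_i<N$ with $\sum b_i=N(l+1)-a+j$. The symbol $y_i$ is $\eps\d_x$ acting on the $i$-th factor, and
\[
Q:=\sum_{i=0}^n(s_{i+1}-s_i)e^{N(y_{i+1}+\dots+y_n)},\qquad s_0=0,\quad s_{n+1}=1 .
\]
In particular, each monomial in $\mcK_a(z)$ has a coefficient rational in $z$. If $k=N(r+1)-a\ge1$ for an integer $r\ge0$, then
\begin{equation}\label{eq:expK}
\big(e^{k\mcL/\tau}\big)_+=\frac{(k/\tau)^r}{r!}\,\mcK_a(k/\tau).
\end{equation}
\end{lemma}

\begin{proof}
First let $r\ge0$ be an integer independent of $z$. Let $\Phi$ be $r!z^{-r}$ times the coefficient of $\Lambda^{N(r+1)-a+j}$ in $E(z)$. In \eqref{eq:dyson}, choose $n$ factors $v^{b_i}\Lambda^{b_i}$ and $r-l$ factors $\Lambda^N$. A factor $\Lambda^N$ shifts all the $v^{b_i}$ to its right, so integration over the positions of these factors gives $Q^{r-l}/(r-l)!$. Hence $\Phi$ equals \eqref{eq:closed}. Since $N(n-l)\ge n$, each power of $z$ receives finitely many terms.

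The series $e^{zL^N}L^{-\tau z}\Lambda^{\tau z}$ solves the equation defining $E(z)$. Setting $\ell_i=0$ for $i<0$, we get a second expression
\[
\Phi=\sum_{n\ge-1}\frac{z^{n+1}}{(r+1)\cdots(r+n+1)}\,\ell_{Nn+a-j}\big(N(r+n+1)-\tau z\big).
\]
At each order in $z$ and $\eps$, both expressions are rational in $r$, with poles only at negative integers. So they agree identically in $r$, and we may substitute $r=(\tau z+a)/N-1$. The second expression then becomes the coefficient of $\Lambda^j$ in $\mcK_a(z)$. At $z=k/\tau$ this $r$ is again a non-negative integer, and the first expression gives \eqref{eq:expK}.
\end{proof}

\subsection{Lax description}\label{sec:lax}

For $m=Nd+a$ with $d\ge0$ and $1\le a\le N$, put
\[
\kappa_m:=\frac{N^d}{\prod_{l=0}^d(Nl+a)},\qquad P_m(y):=\prod_{l=0}^{d-1}\Big(y+\frac\tau{Nl+a}\Big)=\sum_{j=0}^dP_{m,j}y^j .
\]
The operator $[L^m_+,\mcL]=[\mcL,L^m_-]$ contains only $\Lambda^0,\dots,\Lambda^{N-1}$. So we have the system
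\begin{equation}\label{eq:lax}
\frac{\d\mcL}{\d T_m}=\frac{\kappa_m}\eps\big[L^m_+,\mcL\big],\qquad m\ge1 .
\end{equation}

\begin{theorem}\label{thm:orb}\leavevmode
\begin{enumerate}\itemsep=0pt
\item The flows \eqref{eq:lax} commute. They are Hamiltonian, with Hamiltonians
\[
\oh_m=\kappa_m\Tr\Big(\frac N{m+N}L^{m+N}-\frac\tau mL^m\Big)
\]
and Poisson operator
\[
K^{00}=\tau\d_x,\qquad K^{0b}=K^{b0}=0,\qquad K^{ab}=\eps^{-1}\big(v^{a+b}\Lambda^a-\Lambda^{-b}\circ v^{a+b}\big),\qquad 0<a,b<N,
\]
where $v^N:=1$ and $v^b:=0$ for $b>N$.
\item The equations $\res L^a=a\,h_{a,-1}$, $1\le a\le N$, define a Miura transformation between the variables $v^b$ and $u^b$. It takes $K^{ab}$ to $\eta^{ab}\d_x$ and relates \eqref{eq:lax} to the orbifold ILW hierarchy by
\begin{equation}\label{eq:triangular}
\kappa_m\res L^m=\sum_{j=0}^dP_{m,j}h_{a,j-1},\qquad\oh_m=\sum_{j=0}^dP_{m,j}\og_{a,j},\qquad m=Nd+a .
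\end{equation}
\item The densities of the orbifold ILW hierarchy are given by \eqref{eq:closed} with $j=0$:
\begin{equation}\label{eq:densities}
\delta_{a,N}+N\sum_{d\ge0}z^{d+1}h_{a,d-1}=\res\mcK_a(z).
\end{equation}
The Miura transformation is given in terms of the Lax operator alone by
\[
u^b=\lim_{n\to\infty}\prod_{j=2}^n\frac{j-D}{j-1}\,v^b,\qquad D:=\Big[\frac\d{\d v^0_1},\ \frac N\tau\frac\d{\d T_{2N}}-\frac\tau N\d_x\Big].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1. Here we show that $\d v^a/\d T_m=K^{ab}\,\delta\oh_m/\delta v^b$. The Jacobi identity for $K$ and the commutativity of the flows will follow from part 2.

For positive integers $\sigma$, and hence for all $\sigma$, we have $\Tr(L^{m-\sigma}\delta L^\sigma)=\sigma\Tr(L^{m-1}\delta L)$. Differentiation at $\sigma=0$ gives the identity $\Tr(L^m\delta\log L)=\Tr(L^{m-1}\delta L)$ of \cite{CDZ}. Therefore $\delta\oh_m=\kappa_m\Tr(L^m\delta\mcL)$. Writing $L^m=\sum_b\Lambda^{-b}\circ X_b$, we get $\delta\oh_m/\delta v^b=\kappa_mX_b$. The residue of $[L^m_+,\mcL]$ is $\tau\eps\d_xX_0$. For $a\ge1$, the coefficient of $\Lambda^a$ in $[\mcL,L^m_-]$ is $\eps K^{ab}X_b$. This proves the claim.

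For $1\le a\le N$, the same computation gives $\delta\Tr L^a=\frac aN\Tr(L^{a-N}\delta\mcL)$. Since $[L^{a-N}_+,\mcL]=0$, the operator $K$ annihilates the gradient of $\Tr L^a$.

\smallskip
2. Since $L^N_+=V$, we have $\res L^N=v^0$. For $a<N$, the function $\frac Na\res L^a$ depends only on $v^1,\dots,v^{N-1}$, and equals $v^{N-a}$ up to nonlinear terms and terms divisible by $\eps$. By Lemma~\ref{lem:DR}, the stated equations define a Miura transformation in which $v^0=u^0$ and the other $v^b$ do not depend on the $u^0_k$. We claim that under this transformation \eqref{eq:densities} holds, together with
\begin{equation}\label{eq:flows}
\eps N\sum_{d\ge0}z^{d+1}\frac{\d\mcL}{\d t^a_d}=[\mcK_a(z),\mcL].
\end{equation}
Both identities are homogeneous if $u^b$ and $v^b$ have weight $N-b$, $\tau$ and $z^{-1}$ have weight $N$, $\eps\d_x$ has weight $0$, and the symbol $\Lambda$ has weight $1$. So in proving them we may set $\tau=1$. We first prove them on a particular solution, built by the factorization method as in \cite{Tak}.

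\emph{The solution.} The operator $\Xi:=e^{x-\eps/2}\Lambda^{-1}$ commutes with $x-\eps\d_x$. In the algebra $\mbC((\eps))[e^x]((\Lambda))[[\theta_1,\theta_2,\dots]]$ we can factor, order by order in $\theta$,
\[
\mathcal U:=\exp\Big(\frac{\Lambda^N}{N\eps}\Big)\exp\Big(\sum_{k\ge1}\frac{\theta_k\Xi^k}{k\eps}\Big)=A^{-1}B,\qquad A_+=1,\quad A|_{\theta=0}=1,\quad B_-=0 .
\]
Conjugation by $\mathcal U$ takes $x-\eps\d_x$ to $\Lambda^N+x-\eps\d_x$. Hence
\[
B(x-\eps\d_x)B^{-1}=A(\Lambda^N+x-\eps\d_x)A^{-1}.
\]
Comparing the two sides, we see that this operator has the form $\mcL$, with coefficients $v^b_\theta=\delta^{b,0}x+O(\theta)$. Each coefficient of $v_\theta$ in $\theta$ has a pole of finite order in $\eps$. So when $v_\theta$ is substituted into a differential polynomial of fixed degree, only finitely many of its monomials contribute to a given monomial in $x$, $\eps$, $\theta$.

On this solution $E(z)=Be^{zx-\eps z^2/2}\Lambda^{-z}B^{-1}\Lambda^z$, because the right-hand side solves the defining equation. Thus $e^{k\mcL}=B\Xi^kB^{-1}$. Differentiating the factorization gives $k\eps(\d_{\theta_k}B)B^{-1}=(e^{k\mcL})_+$, and so
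\begin{equation}\label{eq:theta}
k\eps\,\d_{\theta_k}\mcL=\big[(e^{k\mcL})_+,\mcL\big],\qquad\res e^{k\mcL}=k\eps\,\d_{\theta_k}\log\res B .
\end{equation}

\emph{Its tau-function.} Write the Schur functions $s_\lambda$ in terms of power sums, and put
\[
Z(x):=\sum_\lambda s_\lambda(\delta_{k,N}/\eps)\,s_\lambda(\theta_k/\eps)\prod_{(i,j)\in\lambda}e^{x+\eps(j-i)} .
\]
Represent $f\Lambda^j$ by the matrix with entries $f(n\eps)$ in the positions $(n,n+j)$, $n\in\mbZ$. By the Cauchy--Binet and Jacobi--Trudi formulas, the principal minor of $\mathcal U$ on the indices $n_0,\dots,n$ tends $\theta$-adically to $Z(n\eps+\eps/2)$ as $n_0\to-\infty$. The equation $A\mathcal U=B$ says that adding earlier rows turns the last row of this minor into $(0,\dots,0,\res B(n\eps))$, up to terms tending to zero. As $n$ is arbitrary,
\begin{equation}\label{eq:resB}
\res B=Z(x+\eps/2)/Z(x-\eps/2).
\end{equation}

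By the Frobenius formula \cite{Oko},
\[
\eps^2\log Z=\sum_{g,\mu}\eps^{2g}\frac{H_g(\mu)}{s!}\,e^{|\mu|x}\,\theta_{\mu_1}\cdots\theta_{\mu_n}.
\]
Here $H_g(\mu)$ is the connected double Hurwitz number with profiles $\mu$ and $(N,\dots,N)$, and $s$ is the number of simple branch points. For $k=N(r+1)-a$, put $\gamma_k:=N\frac{k^r}{r!}e_a$. In our notation, \cite[Theorem 1]{JPT} states that
\[
\frac{H_g(\mu)}{s!}=\frac1{|\mathrm{Aut}\,\mu|}\int_{\oM_{g,n}}\frac{c_{g,n}(\gamma_{\mu_1}\otimes\dots\otimes\gamma_{\mu_n})}{\prod_i(1-\mu_i\psi_i)},
\]
where the two unstable integrals are $\eta(\gamma_{\mu_1},e_0)/\mu_1^2$ and $\eta(\gamma_{\mu_1},\gamma_{\mu_2})/(\mu_1+\mu_2)$. Define $t(\theta)$ by $t^b_de_b=\sum_kk^d\theta_k\gamma_k$. By the string equation, an insertion of $e_0$ multiplies the integral by $|\mu|$. Therefore
\[
\eps^2\d_x\d_{\theta_k}\log Z=\frac{k^r}{r!}\Big(\frac{\delta_{a,N}}k+N\sum_{d\ge0}k^d\,\d_x\d_{t^a_d}F\Big)\Big|_{t=t(\theta)} .
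\]
Combine this with \eqref{eq:expK}, \eqref{eq:theta}, \eqref{eq:resB} and part 1 of Lemma~\ref{lem:DR}. We obtain \eqref{eq:densities} at $z=k$, with the left-hand side evaluated on $u_\theta:=u^\str|_{t=t(\theta)}$ and the right-hand side on $v_\theta$. The coefficients of both sides are rational in $z$, and $k$ takes infinitely many values, so the equality holds for all $z$. Its coefficient of $z$ says that $v_\theta$ is the Miura transform of $u_\theta$. In the same way, the first equation in \eqref{eq:theta} now gives \eqref{eq:flows} on $u_\theta$.

\emph{From the solution to identities.} Suppose that a differential polynomial $f$ vanishes on $u_\theta$. By part 1 of Lemma~\ref{lem:DR} and a dimension count, each part of $f(u^\str)$ of fixed degrees in $x$, $\eps$ and $t$ involves finitely many $t^b_d$. The linear forms $t^b_d(\theta)$ are independent by the Vandermonde determinant. So $f(u^\str)=0$. At $x=\eps=0$ we have $\d_x^d(u^\str)^b=\delta^{b,0}\delta_{d,1}+t^b_d+O(t^2)$. Hence the lowest coefficient of $f$ in $\eps$ vanishes, that is, $f=0$. This proves \eqref{eq:densities} and \eqref{eq:flows}.

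\emph{The Hamiltonians.} Return to arbitrary $\tau$, and write
\[
\mcK_a(1/y)=\delta_{a,N}+N\sum_{n\ge0}\frac{\kappa_{Nn+a}}{P_{Nn+a+N}(y)}L^{Nn+a}_+ .
\]
For $m=Nd+a$, the coefficient of $y^{-1}$ in the expansion of $P_m/P_{Nn+a+N}$ at infinity is $\delta_{n,d}$. Multiply \eqref{eq:densities} and \eqref{eq:flows} by $P_m(y)$ and take the coefficient of $y^{-1}$. We get the first formula in \eqref{eq:triangular} and $\d/\d T_m=\sum_jP_{m,j}\,\d/\d t^a_j$. The second formula follows from the first, because $yP_m=P_{m+N}-\frac\tau mP_m$ and $\kappa_{m+N}=\frac N{m+N}\kappa_m$.

\emph{The Poisson operator.} Write $K$ in the variables $u$. By what we have proved, $K-\eta^{-1}\d_x$ annihilates the gradients of all $\og_{a,d}$ with $d\ge-1$. Suppose that it is nonzero, and let $\sum_{i\le n}R_i\d_x^i$, $R_n\ne0$, be its lowest coefficient in $\eps$. This operator annihilates the invertible matrix $\Theta_{ba}=\sum_{d\ge-1}z^{d+1}\d h_{a,d}/\d u^b|_{\eps=0}$. The topological recursion relation in genus $0$ reads $\d_x\Theta=z\Omega\Theta$, where $\Omega$ is the transposed matrix of quantum multiplication by $u_x$. So $(\sum R_i\d_x^i\Theta)\Theta^{-1}$ is a polynomial in $z$ with leading coefficient $R_n\Omega^n$, which must vanish. But $\det\Omega\ne0$, since $\Omega$ is the identity when $u_x=e_0$. This is a contradiction.

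\smallskip
3. Formula \eqref{eq:densities} is already proved. The form of the Miura transformation gives $\d/\d v^0_1=\d/\d u^0_1$. We also have $\d/\d T_{2N}=\frac\tau N(\d/\d t^0_1+\frac\tau N\d_x)$. So $D$ is the operator from part 3 of Lemma~\ref{lem:DR}. Now $Du^b=u^b$, while $v^b-u^b$ is a sum of eigenvectors of $D$ with eigenvalues $2,3,\dots$. The product over $j\le n$ fixes $u^b$ and removes the eigenvalues $2,\dots,n$.
\end{proof}

For $N=1$ we have $v^0=u^0$, and parts 1 and 2 are the theorem of \cite{BR18}, with the times rescaled by $\tau$. For $N=2$, homogeneity gives $2\res L=f(\eps\d_x)u^1$ with $f$ even. Comparing the Poisson operators, we find $v^1=\Lambda^{1/2}S(2\eps\d_x)^{1/2}u^1$.

\section{Lax description of the quantum ILW hierarchy}

In this section $N=1$, $\mcL=\Lambda+u-\tau\eps\d_x$ and $0\le\beta<1$. Section~\ref{sec:vertex} deals with products of vertex operators. Theorem~\ref{thm:quant} is stated and proved in Section~\ref{sec:qlax}.

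\subsection{Vertex operators}\label{sec:vertex}

Let $\{\cdot,\cdot\}_0$ be the bracket \eqref{eq:bracket} with $C$ replaced by its polar part $C_0(w)=\beta\tau^2\eps^2/w^2$. It is homogeneous of degree $1$. At $\eps=0$ it is the Poisson bracket of the operator $\d_x$. Put
\[
\mcN:=\exp\bigg(\frac12\sum_{m,n}\d_x^m\d_{x'}^n(C-C_0)(x-x')\Big|_{x'=x}\frac{\d^2}{\d u_m\d u_n}\bigg).
\]
This operator commutes with $\d_x$ and $\mathcal D$. The Leibniz rule gives $\{\mcN f,\mcN\og\}=\mcN\{f,\og\}_0$.

For real $w$, put $\phi(w):=\tau^{-1}\int_0^wu(x+\eps t)\,dt$ and $\varsigma(w):=\frac2\eps\sin\frac{\eps w}2$, both expanded in $\eps$. For charges $\alpha_i=\pm1$ with $\sum\alpha_i=0$, the ordered product of vertex operators is defined by the usual Wick formula
\begin{align*}
e^{\alpha_1\phi(w_1)}\star\dots\star e^{\alpha_n\phi(w_n)}
&:=\prod_{i<j}\varsigma(w_i-w_j+\ii0)^{\beta\alpha_i\alpha_j}\,e^{\sum\alpha_i\phi(w_i)}\\
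&\phantom{:}=\prod_{i<j}(w_i-w_j+\ii0)^{\beta\alpha_i\alpha_j}\,\mcN e^{\sum\alpha_i\phi(w_i)} .
\end{align*}
Here $(w+\ii0)^{\pm\beta}=q^{\pm1}|w|^{\pm\beta}$ for $w<0$, with $q:=e^{\ii\pi\beta}$.

To sum these phases we need some notation. Put $[n]:=(q^n-q^{-n})/(q-q^{-1})$. Let $Y\subset\mathbb R$ be a set of $k$ points, no two at distance exactly $1$. Call two points \emph{close} if their distance is less than $1$, and let $e(Y)$ be the number of close pairs. Let $l_Y(t)$ and $r_Y(t)$ be the numbers of points of $Y$ in $(t-1,t)$ and $(t,t+1)$. Define
\[
\omega(Y):=\prod_{y\in Y\setminus\{\min Y\}}[l_Y(y)],\qquad W(Y):=\prod_{y<y'}\big|1-(y-y')^{-2}\big|^{-\beta}.
\]
Note that $\omega(Y)=0$ if $Y$ has a gap longer than $1$. An ordering $s=(s_1,\dots,s_k)$ of $Y$ is \emph{admissible} if $s_{j+1}<s_j+1$ for all $j$, where $s_{k+1}:=s_1$. Let $\inv(s)$ be the number of close pairs $s_i>s_j$ with $2\le i<j\le k$.

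\begin{lemma}\label{lem:comb}\leavevmode
\begin{enumerate}\itemsep=0pt
\item For each $y_*\in Y$, the sum of $q^{1-k+e(Y)-2\inv(s)}$ over the admissible orderings with $s_1=y_*$ equals $\omega(Y)$.
\item For any such set $X$ with at least two points, $\sum_{t\in X}[l_X(t)-r_X(t)]\,\omega(X\setminus\{t\})=0$.
\end{enumerate}
\end{lemma}

Part 2 is an instance of the symmetry of chromatic quasisymmetric functions \cite{SW,Hwa}. We include a proof along those lines.

\begin{proof}
1. We use induction on $k$, the case $k=1$ being trivial. Suppose first that $y:=\max Y\ne y_*$, and let $l=l_Y(y)$. The admissible orderings of $Y$ are obtained from those of $Y\setminus\{y\}$ by inserting $y$ directly after one of the $l$ points close to it. Insertion after the $i$-th of them increases $\inv$ by $l-i$. So the sum is multiplied by $\sum_{i=1}^lq^{l-1-2(l-i)}=[l]$, as required.

If $y_*=\max Y$, apply the map $s\mapsto(-s_1,-s_k,\dots,-s_2)$, which preserves admissibility and $\inv$. By the first case, the sum equals $\omega(-Y)$. Now consider the function $t\mapsto l_Y(t)$. It jumps up from the level $l_Y(y)$ at $t=y$, and down to the level $r_Y(y)$ at $t=y+1$. There are as many jumps up from any level as down to it. Hence $\omega(-Y)=\omega(Y)$.

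2. Treat $q$ as an indeterminate. Consider the associative algebra with basis $\xi_Y$, $Y\subset X$, in which $\xi_Y\xi_{Y'}=0$ if $Y\cap Y'\ne\varnothing$, and otherwise
\[
\xi_Y\xi_{Y'}=q^{\sum\operatorname{sgn}(y'-y)}\xi_{Y\cup Y'} .
\]
The sum is over the close pairs with $y\in Y$ and $y'\in Y'$. Let $\xi:=\sum_{t\in X}\xi_{\{t\}}$, and let $I(z)$ be the sum of $z^{|Y|}\xi_Y$ over the sets without close pairs. In $[\xi,I(z)]$, a nonzero term can come only from a set with exactly one close pair, and the two points of that pair give opposite terms. So $\xi$ commutes with $I(z)$, and hence with $I(q^{m-1})I(q^{m-3})\cdots I(q^{1-m})$.

Let $m\ge|X|$. The coefficient of $\xi_Y$ in this product is a sum over the colourings of $Y$ by $1,\dots,m$ in which close points have different colours. Colour the points from left to right. The left neighbours of $y$ are pairwise close, so $m-l_Y(y)$ colours are free for $y$. Choosing the colour $c$ contributes $q^{n_+-n_-}$, where $n_+$ and $n_-$ are the numbers of free colours above and below $c$. So the coefficient is $\prod_{y\in Y}[m-l_Y(y)]$.

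The coefficient of $\xi_X$ in the commutator now gives the required identity, with this product in place of $\omega(Y)$. It is an identity of Laurent polynomials in $q^m$. Divide it by $[m]$ and put $q^m=1$.
\end{proof}

\subsection{Lax description}\label{sec:qlax}

We have $e^{t(u/\tau-\eps\d_x)}=e^{\phi(0)-\phi(-t)}\Lambda^{-t}$. Expanding $e^{k\mcL/\tau}$ in the summand $\Lambda$ of $\mcL$ by the Duhamel formula, we get
\[
\tau^{k-1}\res\big(\Lambda e^{k\mcL/\tau}\big)=\int_{\Sigma_k}e^{\phi(s_1+1)}e^{-\phi(s_2)}e^{\phi(s_2+1)}\cdots e^{\phi(s_k+1)}e^{-\phi(s_{k+1})}\,ds_2\cdots ds_k .
\]
Here $\Sigma_k$ is the simplex given by $s_1=s_{k+1}=0$ and $s_{j+1}<s_j+1$. We quantize the trace by keeping the factors in the order in which the Lax operator produces them:
\begin{equation}\label{eq:Hk}
\oH_k:=\int dx\int_{\Sigma_k}e^{\phi(s_1+1)}\star e^{-\phi(s_2)}\star e^{\phi(s_2+1)}\star\dots\star e^{\phi(s_k+1)}\star e^{-\phi(s_{k+1})}\,ds_2\cdots ds_k .
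\end{equation}
Put $\mcE(y):=e^{\phi(y+1)-\phi(y)}$. We write $\int dY$ for integration over the sets $Y=\{0=y_1<y_2<\dots<y_k\}$.

\begin{theorem}\label{thm:quant}
Let $0\le\beta<1$ and $k\ge1$.
\begin{enumerate}\itemsep=0pt
\item The integral \eqref{eq:Hk} converges absolutely, coefficient by coefficient, and $\oH_k=\mcN\oH{}^0_k$, where
\[
\oH{}^0_k=k\int dx\int\omega(Y)W(Y)\prod_{y\in Y}\mcE(y)\,dY .
\]
\item The operators $\oH_k$ pairwise commute. They are related to the quantum ILW Hamiltonians by
\begin{equation}\label{eq:quantum}
\oH_k=\nu_k\sum_{d\ge-1}\Big(\frac k\tau\Big)^{d+2}\oG_d,\qquad\nu_k:=k\int\omega(Y)W(Y)\,dY .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
1. The integrand in \eqref{eq:Hk} is $W(Y)\,\mcN\prod\mcE(y)$ times a phase, where $Y=\{s_1,\dots,s_k\}$. By the Cauchy determinant formula,
\[
W(Y)=\Big|\det\Big(\frac1{1+y-y'}\Big)_{y,y'\in Y}\Big|^\beta\le\sum_\pi\prod_{y\in Y}|1+y-\pi(y)|^{-\beta},
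\]
where $\pi$ runs over the permutations of $Y$. Along a cycle of $\pi$, the functions $1+y-\pi(y)$ add up to the length of the cycle. So near any point one of them does not vanish, and the others can be taken as coordinates. Since $\beta<1$, the function $W$ is locally integrable.

The phase is a product of three kinds of factors.
\begin{itemize}\itemsep=0pt
\item Each point $s_j$ with $j\ge2$ contributes $q^{-1}$.
\item A pair $s_i,s_j$ with $2\le i<j$ contributes $q^{\operatorname{sgn}(s_j-s_i)}$ if it is close, and $1$ otherwise.
\item A pair $s_1,s_j$ contributes $q$ if it is close, and $1$ otherwise. This is because the two vertex operators depending on $s_1$ stand at opposite ends of the product.
\end{itemize}
So the phase is $q^{1-k+e(Y)-2\inv(s)}$. The functional $\int\prod\mcE(y)\,dx$ does not change when $Y$ is translated. It remains to sum over the orderings by Lemma~\ref{lem:comb}, and over the $k$ choices of $s_1$.

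\smallskip
2. We assume that $\beta>0$, since the case $\beta=0$ follows by dominated convergence. Put $G^0_d:=\mcN^{-1}G_d$. By \eqref{eq:G1},
\[
\oG{}^0_1=\int\Big(\frac{u^3}6+\frac{\tau(1-\beta)}2uMu\Big)dx .
\]
The $G^0_d$ satisfy \eqref{eq:qrec} with the bracket $\{\cdot,\cdot\}_0$, and the kernel of $\mathcal D-1$ is spanned by $u$ and $\eps$. By induction, the $G^0_d$ have degree $0$ up to constants. Put $\oG{}^0(z):=\sum_{d\ge-1}z^{d+2}\oG{}^0_d$. By dimension, its coefficients are polynomials in $z$. At $\eps=0$ it equals $\int e^{zu}dx$. We must show that $\oH{}^0_k=\nu_k\oG{}^0(k/\tau)$, and we know this at $\eps=0$.

\emph{Uniqueness.} Let $\overline f$ and $\oh$ be local functionals of degree $0$ with $\{\overline f,\oh\}_0=0$. Suppose that $\overline f|_{\eps=0}=0$, and that $\oh|_{\eps=0}=\int h(u)dx$ with $h'''(0)\ne0$. We claim that $\overline f=0$. The lowest coefficient of $\overline f$ in $\eps$ is a conserved quantity of positive degree for $u_t=h''(u)u_x$. In the variable $w=h''(u)-h''(0)$, it is therefore conserved by $w_t=ww_x$. This equation has no nonzero conserved quantities of positive degree (see \cite[Lemma~3.3]{LZ} and \cite[Lemma~2.4]{Bur15b}).

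\emph{The case $k=1$.} In $\{\mcE(0),\oG{}^0_1\}_0$, the exponential from \eqref{eq:bracket} replaces $u(x')$ by $u(x')+\beta\tau\eps J$, where
\[
J=\frac1{x'-x-\eps}-\frac1{x'-x}
\]
is expanded in $\eps$. We have $\Res Jf=(\Lambda-1)f$ and $\Res J^2f=\frac2\eps(\Lambda-1)Mf$. The terms not containing $u(x')$ have no residue. Since $M$ is even in $\d_x$, we get
\[
\{\mcE(0),\oG{}^0_1\}_0=\frac{\mcE(0)}{\tau\eps}(\Lambda-1)\Big(\frac{u^2}2+\tau\beta Mu+\tau(1-\beta)Mu\Big)=\d_x\Big(\Big(\frac{u+\Lambda u}2-\tau\Big)\mcE(0)\Big).
\]
So $\oH{}^0_1=\int\mcE(0)\,dx$ commutes with $\oG{}^0_1$. By uniqueness, $\oH{}^0_1=\oG{}^0(1/\tau)$.

\emph{The general case.} It follows that $\oG{}^0(k/\tau)$ commutes with $\oH{}^0_1$. By uniqueness with $\oh=\oH{}^0_1$, it suffices to prove that $\{\oH{}^0_k,\oH{}^0_1\}_0=0$. Putting $x'=x+\eps t$ in the definition of the bracket, we find
\[
\Big\{\prod_{y\in Y}\mcE(y),\oH{}^0_1\Big\}_0=\frac1{2\pi\ii\beta\tau^2\eps}\oint\mcE(t)\prod_{y\in Y}\big(1-(t-y)^{-2}\big)^{-\beta}\mcE(y)\,dt .
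\]
The contour is a large circle, and $\mcE(t)$ is polynomial in $t$ at each order in $\eps$. The factor indexed by $y$ is holomorphic outside $[y-1,y+1]$. For generic $Y$ the singularities are integrable, so we can shrink the contour to the real axis. At $t\mp\ii0$ the product has the phase $q^{\pm(l_Y(t)-r_Y(t))}$.

Now integrate over $Y$ and $x$, and put $X=Y\cup\{t\}$. The local integrability of $W(X)$ justifies changing the order of integration. We find that $\{\oH{}^0_k,\oH{}^0_1\}_0$ is a multiple of
\[
\int dx\int W(X)\prod_{y\in X}\mcE(y)\sum_{t\in X}[l_X(t)-r_X(t)]\,\omega(X\setminus\{t\})\,dX,
\]
where $X$ runs over the sets of $k+1$ points modulo translation. This vanishes by Lemma~\ref{lem:comb}, which proves \eqref{eq:quantum}. The $\oH_k$ commute because the $\oG_d$ do.
\end{proof}

For $\beta<1/k$ the weight $\omega$ is non-negative and $\nu_k>0$. The coefficients of $\sum z^{d+2}\oG_d$ are polynomials in $z$ and $\beta$. So \eqref{eq:quantum} determines every $\oG_d$, for all values of $\beta$. Explicitly, for $n\ge2$ and $a_1+\dots+a_n=0$, comparing the coefficients of $p_{a_1}\cdots p_{a_n}$ gives
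\begin{multline*}
\sum_{g,j,l}\eps^{2g}(k\beta)^j(-k)^l\int_{\DR_g(0,a_1,\dots,a_n)}\psi_1^{n+j+l-2}\lambda_{g-j}\lambda_{g-l}\\
=\frac{k}{\nu_k\,\varsigma(1)^{k\beta}}\int\omega(Y)\prod_{y<y'}\bigg|\frac{\varsigma(y'-y)^2}{\varsigma(y'-y+1)\varsigma(y'-y-1)}\bigg|^\beta\,\prod_{i=1}^n\bigg(\frac{S(\ii\eps a_i)}k\sum_{y\in Y}e^{\ii\eps a_iy}\bigg)dY,
\end{multline*}
where the absolute value applies to the leading term in $\eps$. For example, for $k=2$ the mean of $y_2^2$ with respect to $\omega W\,dY$ is $(1+2\beta)/3$. For $(a_1,a_2)=(a,-a)$, the coefficient of $\eps^2$ on the right is then $(\beta-(1+\beta)a^2)/6$. This agrees with the known values $\int_{\DR_1(0,a,-a)}\psi_1\lambda_1=a^2/12$ and $\int_{\DR_1(0,a,-a)}\psi_1^2=(2a^2-1)/24$.

\end{document}
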